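\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks, linktocpage, citecolor = blue, linkcolor = blue]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rmap}{\dashrightarrow}
\def\Autzero{\mathrm{Aut}^\circ}
\def\Bir{\mathrm{Bir}}
\def\PP{\mathbb{P}}
\def\Aff{\mathbb{A}}
\def\Ga{\mathbb{G}_a}
\def\Gm{\mathbb{G}_m}
\def\Gaff{G_{\mathrm{aff}}}
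\def\kk{\mathbf{k}}

\begin{document}

\title[A subgroup of $\Bir(C\times\PP^n)$ lying in no maximal one]{A two-dimensional connected algebraic subgroup of $\Bir(C\times \PP^n)$ lying in no maximal one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We give a short proof of the theorem of Fong and Zikas that, for a curve $C$ of positive genus and $n\geq 1$, some connected algebraic subgroup of $\Bir(C\times\PP^n)$ lies in no maximal one. The subgroup is an explicit copy of $\Ga^2$, and the proof works in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$. For $\kk=\mathbb{C}$, the classifications of Enriques \cite{Enriques} and Umemura \cite{Umemura} show that every connected algebraic subgroup of $\Bir(\PP^2)$ or $\Bir(\PP^3)$ lies in a maximal one. Fong found that this fails for $\Bir(C\times\PP^1)$ when $C$ is a curve of positive genus \cite[Theorem C]{Fong}. Fong and Zikas extended his result to $\Bir(C\times \PP^n)$ in characteristic $0$, using the equivariant MMP and Sarkisov program \cite[Theorem A]{FZ}. The property also fails for $\Bir(\PP^n)$, by Fanelli, Floris and Zimmermann \cite{FFZ} for $n\geq 5$ and by Koll\'ar \cite{Kollar24} for $n=4$. More recently, Fong and Zimmermann classified the maximal connected algebraic subgroups of $\Bir(C\times\PP^2)$ in characteristic $0$ \cite{FoZim}.

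The closest work to this note is \cite{Kollar24}, which already replaces the MMP by a study of unipotent subgroups, in any characteristic. It gives examples in $\Bir(B\times\PP^1)$ when $\Autzero(B)$ is known to be maximal in $\Bir(B)$ and preserves a divisor that moves in a pencil \cite[Corollary 4]{Kollar24}. For $B=C\times\PP^{n-1}$, such a divisor exists only if $C$ has genus at least $2$. Both \cite{FZ} and \cite{Kollar24} proceed by finding explicit models for the groups that contain a given one. We show that this step can be dispensed with, and obtain the following form of \cite[Theorem A]{FZ}.

\begin{theoremA}\label{main}
	Let $\kk$ be an algebraically closed field of any characteristic, $C$ a smooth curve of positive genus, $f\in\kk(C)$ a non-constant function and $n\geq 1$. In affine coordinates on $\PP^n$, the maps
	\[
	(x,t_1,\dots,t_n)\mapsto (x,t_1,\dots,t_{n-1},\,t_n+a+bf(x)),\qquad a,b\in\kk,
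	\]
	form a connected algebraic subgroup of $\Bir(C\times\PP^n)$ which lies in no maximal connected algebraic subgroup.
\end{theoremA}

The proof consists of three observations on an arbitrary connected algebraic subgroup $G$ containing these maps. First, $G$ fixes $f$. Second, the translation by $f-c$ is trivial on the fibre $f=c$, and this prevents the linear part of $G$ from being reductive. So $G$ has a non-trivial normal vector subgroup. Third, multiplying this subgroup by polynomials in $f$ enlarges $G$. Multiplying an additive action by an invariant function is a classical construction, known as taking \emph{replicas} (see \cite{AFKKZ}). The enlargements in \cite[Lemma 2.7]{FZ} and \cite[Corollary 4]{Kollar24} also add translations, on $\PP^1$-bundles, and the emphasis on normal unipotent subgroups is Koll\'ar's. Apart from the standard structure theory of algebraic groups, we use only Weil's regularization theorem. No projective model is needed, and all $n\geq1$ and all positive genera are treated at once.

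In Section \ref{sec2}, we state the classical facts that we use and prove the third observation (Proposition \ref{enlarge}). Section \ref{sec3} contains the first two (Lemmas \ref{invariant} and \ref{nonreductive}) and the proof of Theorem \ref{main}. The argument uses very little about $C\times\PP^n$, and it also yields:

\begin{corollaryA}\label{cor}
	Assume that $\mathrm{char}(\kk)=0$ and let $X$ be a smooth projective variety which is not rationally connected. Then $\Bir(X)$ has a connected algebraic subgroup lying in no maximal one if and only if $X$ is birational to $B\times\PP^1$ for some variety $B$.
\end{corollaryA}

\section{Some preliminaries and the case of non-reductive groups}\label{sec2}

Varieties are irreducible but need not be complete, and algebraic groups are smooth. An \emph{algebraic subgroup} of $\Bir(X)$ is an algebraic group acting rationally on $X$ with trivial scheme-theoretic kernel (see \cite{Demazure}). An algebraic subgroup contained in another one is a closed subgroup of it. If an algebraic group acts regularly on a variety birational to $X$, then its image in $\Bir(X)$, namely its quotient by the kernel of the action, is an algebraic subgroup.

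We need the following classical results.

\begin{proposition}\label{facts}
	Let $G$ be a connected algebraic group.
	\begin{enumerate}
		\item\label{weil} If $G$ is an algebraic subgroup of $\Bir(X)$, then $X$ is $G$-equivariantly birational to a variety $Y$ on which $G$ acts regularly and faithfully \textup{(\cite{Weil}; see also \cite{BrionModels})}.
		\item\label{rosenlicht} The group $G$ has a largest closed connected linear subgroup $\Gaff$. It is normal, and $G=Z(G)\cdot\Gaff$, where $Z(G)$ is the centre of $G$ \textup{(\cite{Rosenlicht}; see also \cite[\S 5.1]{BrionStructure})}.
		\item\label{unirational} If $G$ is linear, then it is a unirational variety \textup{\cite[18.2]{Borel}}.
		\item\label{reductive} If $G$ is linear and reductive, then $G/[G,G]$ is a torus and $[G,G]$ is semisimple. The group $[G,G]$ has only finitely many closed connected normal subgroups, namely the products of its simple factors \textup{\cite[14.2, 14.10]{Borel}}.
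	\end{enumerate}
\end{proposition}

\begin{remark}\label{model}
	In \ref{weil}, the domain of definition in $Y$ of a $G$-invariant function $f\in \kk(X)$ is $G$-stable. After shrinking $Y$, we can therefore view $f$ as an invariant morphism $Y\to\Aff^1$.
\end{remark}

\begin{proposition}\label{enlarge}
	Let $X$ be a variety and $G\subset\Bir(X)$ a connected algebraic subgroup which fixes a non-constant function $f\in\kk(X)$. If $\Gaff$ is not reductive, then $G$ is strictly contained in a connected algebraic subgroup of $\Bir(X)$.
\end{proposition}

\begin{proof}
	Take $f\colon Y\to\Aff^1$ as in Remark \ref{model} and put $d=\dim G$. Let $V$ be the last non-trivial term of the derived series of the unipotent radical of $\Gaff$. It is a connected commutative unipotent group, normal in $G$.

	Suppose first that $\mathrm{char}(\kk)=0$. Then $V$ is a vector space, on which $G$ acts linearly by conjugation. Hence $G$ acts on the vector space $W$ of polynomial maps $\Aff^1\to V$ of degree at most $d$. For $w\in W$, define
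	\[
	\mu_w\colon Y\to Y,\qquad y\mapsto w(f(y))\cdot y.
	\]
	Since $f$ is $G$-invariant, we have $\mu_w\mu_{w'}=\mu_{w+w'}$ and $g\mu_wg^{-1}=\mu_{gwg^{-1}}$ for all $w,w'\in W$ and $g\in G$. So $W\rtimes G$ acts regularly on $Y$, and its image $G'\subset \Bir(X)$ is a connected algebraic subgroup containing $G$.

	The points not fixed by $V$ form a dense open subset of $Y$. Choose $y_0,\dots,y_d$ in it with pairwise distinct values $f(y_i)$. By Lagrange interpolation, the $W$-orbit of $(y_0,\dots,y_d)\in Y^{d+1}$ is $Vy_0\times\dots\times Vy_d$. It has dimension at least $d+1>\dim G$, so $G'\neq G$.

	If $\mathrm{char}(\kk)=p>0$, only the choice of $V$ and $W$ changes. Replace $V$ by the last non-trivial group among $V,pV,p^2V,\dots$, so that $V\simeq\Ga^r$ by \cite[Theorem 3.4.7]{Springer}. The conjugation action $G\times V\to V$ is given by polynomials with coefficients in $\mathcal{O}(G)$, say of degree at most $e$. The polynomial maps $w\colon\Aff^1\to V$ such that $\deg(gwg^{-1})\leq ed$ for all $g\in G$ form a closed subgroup of the space of maps of degree at most $ed$. Let $W$ be its neutral component. Then $G$ acts regularly on $W$, and $W$ contains all maps of degree at most $d$. These are the only properties of $W$ used above.
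\end{proof}

\section{The case of ruled varieties}\label{sec3}

In this section $X=B\times\Aff^1$, where $B$ is a variety, and $t$ is the coordinate on $\Aff^1$. For $h\in\kk(B)$, we write $\tau_h\in\Bir(X)$ for the translation $(x,t)\mapsto(x,t+h(x))$. We fix a non-constant function $f\in\kk(B)$ such that
\begin{equation}\tag{$*$}\label{star}
	\text{$f$ is invariant under every connected \emph{linear} algebraic subgroup of $\Bir(X)$,}
\end{equation}
and consider the algebraic subgroup
\[
H_f=\{\tau_{a+bf}\ ;\ a,b\in\kk\}\simeq\Ga^2.
\]

\begin{lemma}\label{invariant}
	If $G\subset \Bir(X)$ is a connected algebraic subgroup containing $H_f$, then $f$ is $G$-invariant.
\end{lemma}

\begin{proof}
	By \eqref{star} and Proposition \ref{facts} \ref{rosenlicht}, it is enough to show that $f\circ z=f$ for $z\in Z(G)$. Put $u=t\circ z\in\kk(B)(t)$. As $z$ commutes with $H_f$, we have
	\[
	u\circ\tau_a=u+a\quad\text{for all }a\in\kk,\qquad\text{and}\qquad u\circ\tau_f=u+f\circ z.
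	\]
	By the first equality, $u-t$ is invariant under the infinitely many translations $t\mapsto t+a$, so it lies in $\kk(B)$. Therefore $u\circ\tau_f=u+f$, and the second equality gives $f\circ z=f$.
\end{proof}

\begin{lemma}\label{nonreductive}
	If $G\subset \Bir(X)$ is a connected algebraic subgroup containing $H_f$, then $\Gaff$ is not reductive.
\end{lemma}

\begin{proof}
	By Lemma \ref{invariant}, we can take $f\colon Y\to\Aff^1$ as in Remark \ref{model}. Let $U$ be a common dense open subset of $X$ and $Y$. The non-empty fibres $Y_c=f^{-1}(c)$ are $G$-stable and of pure codimension $1$, and $Y\setminus U$ contains only finitely many prime divisors. So for all but finitely many $c\in\kk$, the fibre $Y_c$ is non-empty and $U\cap Y_c$ is dense in it. For these $c$, the subgroup
	\[
	T_c=\{\tau_{b(f-c)}\ ;\ b\in\kk\}\simeq\Ga
	\]
	of $H_f\subset \Gaff$ acts trivially on $U\cap Y_c$, hence on $Y_c$.

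	Suppose that $\Gaff$ is reductive, and let $D$ be its derived group. Since $\Gaff/D$ is a torus, $D$ contains $T_c$. Thus, for each $c$ as above, the neutral component of the group of elements of $D$ fixing $Y_c$ pointwise is a non-trivial closed connected normal subgroup of $D$. By Proposition \ref{facts} \ref{reductive}, the same subgroup occurs for infinitely many $c$. The union of the corresponding fibres is dense, so this subgroup acts trivially on $Y$. This is impossible, as $G$ acts faithfully.
\end{proof}

\begin{theorem}\label{ruled}
	If a non-constant function $f\in\kk(B)$ satisfies \eqref{star}, then $H_f$ lies in no maximal connected algebraic subgroup of $\Bir(B\times\Aff^1)$.
\end{theorem}

\begin{proof}
	By Lemmas \ref{invariant} and \ref{nonreductive}, Proposition \ref{enlarge} applies to every connected algebraic subgroup containing $H_f$.
\end{proof}

\begin{proof}[\bf{Proof of Theorem \ref{main}}]
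	Take $B=C\times\Aff^{n-1}$, so that $X$ is birational to $C\times\PP^n$ and the group in the statement is $H_f$. By Theorem \ref{ruled}, we only have to check \eqref{star}. Let $L\subset\Bir(X)$ be a connected linear algebraic subgroup, acting regularly on a birational model $Y$, and let $\pi\colon Y\rmap C$ be the projection. For $y$ in the domain of $\pi$, the rational map $L\rmap C$, $g\mapsto\pi(g\cdot y)$, is constant, because $L$ is unirational and $C$ has positive genus. Hence $\pi$ is $L$-invariant, and so is $f\in \kk(C)$.
\end{proof}

\begin{remark}
	Every connected algebraic subgroup containing $H_f$ also lies in no maximal one, and this recovers the examples of \cite[Proposition 2.9, Theorem 3.6]{FZ}. These are the groups $\Autzero(S\times\PP^{m})$, where $m\geq 0$ and $S=\PP(\mathcal{O}_C\oplus M)$ for a line bundle $M$ of degree at least $2g(C)$. By Riemann--Roch, $M$ has two linearly independent sections $s_0,s_1$. The translations by $as_0+bs_1$ on the total space of $M$ extend to $S$. In the trivialization given by $s_0$, they form the group $H_f$ with $f=s_1/s_0$.
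\end{remark}

\begin{proof}[\bf{Proof of Corollary \ref{cor}}]
	Suppose that $X$ is birational to $B\times\Aff^1$, and let $\pi\colon X\rmap R$ be its maximal rationally connected fibration \cite[IV.5]{Kollar96}. Then $\dim R>0$, and $R$ is not uniruled by \cite[Corollary 1.4]{GHS}. Hence, for any variety $T$, every dominant rational map $T\times\Aff^1\rmap R$ factors through $T$. It follows that $\pi$ factors through $B$, and that $\pi$ is invariant under every rational action of $\Ga$ or $\Gm$ on $X$. A connected linear algebraic group is generated by copies of $\Ga$ and $\Gm$. So any non-constant $f\in\kk(R)\subset\kk(B)$ satisfies \eqref{star}, and Theorem \ref{ruled} applies.

	Suppose now that $X$ is not birational to such a product. Then $\Bir(X)$ contains no linear algebraic group of positive dimension \cite{Matsumura}. The stabilizers of a faithful action of a connected algebraic group are linear (see \cite[\S 2.1]{BSU}). So every connected algebraic subgroup of $\Bir(X)$ acts with finite stabilizers on a birational model of $X$, and has dimension at most $\dim X$. Among those containing a given one, any subgroup of largest dimension is maximal.
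\end{proof}

\end{document}
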